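\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{problem}[dfn]{Problem}
\newtheorem{proposition}[dfn]{Proposition}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{conjecture}[dfn]{Conjecture}

\newcommand{\CA}{{\mathcal{A}}}
\newcommand{\CF}{{\mathcal{F}}}
\newcommand{\CH}{{\mathcal{H}}}
\newcommand{\CR}{{\mathcal{R}}}
\newcommand{\CS}{{\mathcal{S}}}
\newcommand{\CY}{{\mathcal{Y}}}

\begin{document}

\title{Sharp thresholds for Berge cycles of consecutive lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang and Ma proved that average degree $\Omega(k^{r-1})$ forces Berge cycles of $k$ consecutive lengths in an $r$-uniform hypergraph, and asked for the exact threshold. We find it for all $r\ge3$ and $k\ge\max\{r+2,k_0\}$, where $k_0$ is an absolute constant. An $n$-vertex $r$-uniform hypergraph without such cycles has at most $\frac{n-1}{k-1}\binom kr$ edges, and equality holds only for trees of complete hypergraphs. In this range, the result strengthens the theorem of F\"uredi, Kostochka and Luo on long Berge cycles.

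We also obtain the exact minimum degree threshold in the same range, and we determine the average degree threshold up to an absolute constant factor for all $r\ge 3$ and $k\ge 2$.
\end{abstract}

\section{Introduction}

A recurring question in extremal graph theory is how dense a graph must be before its cycle lengths contain a long arithmetic progression. Bondy and Vince \cite{BV} showed that minimum degree three gives two cycles whose lengths differ by one or two. Verstra\"ete \cite{V00} proved that average degree $8k$ gives cycles of $k$ consecutive even lengths. After further work of Fan \cite{Fan} and of Liu and Ma \cite{LM}, Gao, Huo, Liu and Ma \cite{GHLM} showed that minimum degree $k+1$ gives $k$ cycles whose lengths form a progression with difference one or two, which is best possible.

This paper concerns the corresponding question for $r$-uniform hypergraphs, or \emph{$r$-graphs}. A \emph{Berge cycle of length $\ell\ge2$} consists of distinct vertices $v_1,\dots,v_\ell$ and distinct edges $e_1,\dots,e_\ell$ with $v_i,v_{i+1}\in e_i$, indices taken modulo $\ell$. \emph{Berge paths} are defined in the same way, and the vertices $v_i$ form the \emph{spine}. Confirming a conjecture of Verstra\"ete \cite{V16}, Jiang and Ma proved the following.

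\begin{theorem}[Jiang and Ma \cite{JM}]\label{thm:JM}
Let $r\ge3$. Average degree at least $r(35k^{r-1}+21k^{r-2})$ forces Berge cycles of $k$ consecutive lengths in an $r$-graph. If the $r$-graph is linear, that is, any two edges share at most one vertex, then average degree at least $7r(k+1)$ suffices.
\end{theorem}

Jiang, Ma and Yepremyan \cite{JMY} later obtained a version of the second statement for linear cycles. We know of no improvement of the first statement, and the following problem appears to have remained open.

\begin{problem}[{\cite[Problem 6.1]{JM}}]\label{prob}
For $r\ge3$, what average degree, and what minimum degree, is needed to force Berge cycles of $k$ consecutive lengths in an $r$-graph?
\end{problem}

Much more is known if one asks only for a single long cycle. Let $K_k^r$ be the complete $r$-graph on $k$ vertices. A \emph{$K_k^r$-tree} is a single vertex, a copy of $K_k^r$, or a union of two smaller $K_k^r$-trees with exactly one common vertex. Extending a theorem of Erd\H{o}s and Gallai \cite{EG}, F\"uredi, Kostochka and Luo \cite{FKL} proved that for $k\ge r+2$, an $n$-vertex $r$-graph with no Berge cycle longer than $k$ has at most $\frac{n-1}{k-1}\binom kr$ edges, with equality only for $K_k^r$-trees. Smaller values of $k$ were treated in \cite{EGMSTZ,GLSZ,KL}.

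Among any $k$ consecutive cycle lengths, one exceeds $k$. Our main result says that for large $k$, obtaining all $k$ lengths requires no more edges than obtaining this one long cycle.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ with the following property. Let $r\ge3$ and $k\ge\max\{r+2,k_0\}$. If an $n$-vertex $r$-graph $\CH$ does not contain Berge cycles of $k$ consecutive lengths, then
\[
|\CH|\le\frac{n-1}{k-1}\binom kr .
\]
Equality holds if and only if $\CH$ is a $K_k^r$-tree.
\end{theorem}

The resulting average degree threshold is smaller than the one in Theorem \ref{thm:JM} by a factor of at least $35\cdot r!$. Since $k_0$ does not depend on $r$, only finitely many pairs $(r,k)$ with $k\ge r+2$ are left out. The same proof answers the minimum degree part of Problem \ref{prob} in this range.

\begin{theorem}\label{thm:mindeg}
Let $r\ge3$ and $k\ge\max\{r+2,k_0\}$. Every $r$-graph with minimum degree greater than $\binom{k-1}{r-1}$ contains Berge cycles of $k$ consecutive lengths.
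\end{theorem}

This is sharp because of $K_k^r$. If cycles of length two are not counted, as in the discussion of Problem \ref{prob} in \cite{JM}, one applies both theorems with $k+1$ in place of $k$. The bounds are then still sharp, since $K_{k+1}^r$-trees have only $k-1$ cycle lengths that are at least three.

For $k\le r+1$, we replace the bound of order $rk^{r-1}$ on the average degree by one that is linear in $k$ and independent of $r$.

\begin{theorem}\label{thm:small}
There is an absolute constant $C$ such that for $r\ge3$ and $2\le k\le r+1$, every $n$-vertex $r$-graph without Berge cycles of $k$ consecutive lengths has at most $Ck(n-1)/r$ edges.
\end{theorem}

This is sharp apart from the value of $C$: glue copies of an $r$-graph with $r+1$ vertices and $k$ edges in a tree-like way. Let $d_r(k)$ be the supremum of the average degrees of $r$-graphs without Berge cycles of $k$ consecutive lengths. As $d_r(k)$ is non-decreasing in $k$, we obtain the following.

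\begin{corollary}
For all $r\ge3$ and $k\ge2$ we have $d_r(k)=\Theta\big(\max\{k,\binom{k-1}{r-1}\}\big)$, with absolute implied constants. If $k\ge\max\{r+2,k_0\}$, then $d_r(k)=\frac{k}{k-1}\binom{k-1}{r-1}$.
\end{corollary}

Let us describe the method. The main tool is a \emph{frame}: a set $K$ of vertices in which any two are joined by Berge paths of nearly all lengths up to $|K|$, even after two edges are deleted. We grow a frame from a wheel for as long as possible. When the process stops, a vertex outside $K$ can be attached to only about half of $K$. Also, by the theorem of Gao, Huo, Liu and Ma, the part outside $K$ has density at most about $k-|K|$, since otherwise it would supply the missing lengths. If the largest available wheel has order close to $k$, these two facts give the bound directly. If it is smaller, we combine them with a count of cliques in neighbourhoods.

The rest of the paper is arranged as follows. Section 2 contains notation and known tools, and Section 3 introduces frames. Sections 4 and 5 treat $2$-connected hypergraphs, for $k\ge r+3$ and $k\le r+2$ respectively. The theorems are deduced in Section 6, and Section 7 lists what remains open. We make no attempt to optimize $k_0$ or $C$.

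\section{Preliminaries}

\subsection{Notation and terminology}

All hypergraphs are finite and simple, but they need not be uniform unless called $r$-graphs. We write $|\CH|$ for the number of edges of a graph or hypergraph $\CH$. For a graph $G$, we write $v(G)$ for its number of vertices and $N_s(G)$ for its number of copies of $K_s$. A \emph{wheel of order $f$} is a cycle of length $f-1$ together with a vertex, the \emph{hub}, adjacent to the whole cycle. A family of Berge cycles of $k$ consecutive lengths is called a \emph{$k$-run}.

The \emph{incidence graph} $I(\CH)$ is the bipartite graph that joins each edge of $\CH$ to its vertices. We call the vertices of $I(\CH)$ \emph{nodes}. Berge cycles of length $\ell$ in $\CH$ correspond to cycles of length $2\ell$ in $I(\CH)$. We say that $\CH$ is \emph{$2$-connected} if $I(\CH)$ is.

The \emph{shadow} $\partial\CH$ is the graph of all pairs covered by edges of $\CH$. A graph $G\subseteq\partial\CH$ is \emph{$j$-extendable} if each pair in $G$ can be given $j$ \emph{private} edges of $\CH$ containing it, with no edge given to two pairs. For $j=1$ we say \emph{extendable}.

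We take $k_0$ to be a sufficiently large absolute constant. The terms $O(\cdot)$ and $o(1)$ refer to $k\to\infty$ and are uniform in $r$ and $n$. Throughout, we put
\[
c=\frac1k\binom kr=\frac1r\binom{k-1}{r-1}.
\]

\subsection{Some results on graphs}

\begin{theorem}[Gao, Huo, Liu and Ma \cite{GHLM}]\label{thm:GHLM}
Let $t\ge1$, and let $a,b$ be distinct vertices of a $2$-connected graph in which all other vertices have degree at least $t+1$. Then there are $t$ paths from $a$ to $b$, each of length at least two, whose lengths form an arithmetic progression with difference one or two.
\end{theorem}

\begin{lemma}\label{lem:dense}
Let $t\ge1$, and let $J$ be a graph with at least one vertex and $|J|>t(v(J)-1)$. Then $J$ has a $2$-connected subgraph of minimum degree at least $t+1$. If $J$ is bipartite, then it has cycles of $t$ consecutive even lengths.
\end{lemma}

\begin{proof}
Take a minimal subgraph satisfying the hypothesis. Deleting a vertex of degree at most $t$ would preserve the inequality, so there is no such vertex. If the subgraph were the union of two smaller ones with at most one common vertex, one of them would satisfy the inequality. Hence it is $2$-connected. For the last statement, apply Theorem \ref{thm:GHLM} to the ends of one of its edges.
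\end{proof}

The next result is a slightly weakened form of \cite[Corollary 1.5]{Luo}; it is trivial when $v(G)<f$. The case $s=2$ is due to Erd\H{o}s and Gallai \cite{EG}.

\begin{theorem}[Luo \cite{Luo}]\label{thm:Luo}
Let $f\ge4$ and $s\ge2$. If a graph $G$ has no cycle of length at least $f$, then $N_s(G)\le\frac{v(G)}{f-2}\binom{f-1}{s}$.
\end{theorem}

\begin{lemma}[\cite{BS,V00}]\label{lem:AB}
Let $\Theta$ be a cycle with a chord, and let $A$ be a nonempty proper subset of $V(\Theta)$. Unless $\Theta$ is bipartite with $A$ as one side, it has a path from $A$ to $V(\Theta)\setminus A$ of each length $1,\dots,v(\Theta)-1$.
\end{lemma}

\subsection{Two lemmas on extendable graphs}

The first lemma is a variant of the reduction used by F\"uredi, Kostochka and Luo \cite{FKL} and by Gerbner, Methuku and Palmer \cite{GMP}.

\begin{lemma}\label{lem:redblue}
For every $r$-graph $\CH$ there are edge-disjoint graphs $B,R\subseteq\partial\CH$ with $|\CH|\le N_r(B)+3|R|$ such that we can give three private edges to each pair in $B$ and one to each pair in $R$, all these edges being distinct.
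\end{lemma}

\begin{proof}
Choose $\CH'\subseteq\CH$ to maximize $|\CH'|-3|\partial\CH'|$, and let $B=\partial\CH'$. Clearly $|\CH'|\le N_r(B)$. For any set $P\subseteq B$, at least $3|P|$ edges of $\CH'$ contain a pair from $P$, since otherwise deleting these edges would increase the maximized quantity. By Hall's theorem, $B$ is $3$-extendable in $\CH'$.

Maximality also gives $|\CF|\le3|\partial\CF\setminus B|$ for all $\CF\subseteq\CH\setminus\CH'$. By Hall's theorem again, each edge of $\CH\setminus\CH'$ can choose one of its pairs outside $B$ so that no pair is chosen more than three times. Let $R$ consist of the chosen pairs, and give each of them one edge that chose it.
\end{proof}

The proof of the second lemma follows that of \cite[Theorem 4.4]{JM}.

\begin{lemma}\label{lem:sparse}
Let $r\ge3$ and $k\ge2$, and let $\CH$ be an $n$-vertex $r$-graph with no $k$-run. Then every extendable graph $G\subseteq\partial\CH$ has fewer than $500kn$ edges.
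\end{lemma}

\begin{proof}
For $uv\in G$, let $\psi(uv)$ be its private edge, and fix a third vertex $w\in\psi(uv)$. Partition the vertices uniformly at random into $V_1,V_2,V_3$. Keep the triple $uvw$ if $uv$ joins $V_1$ to $V_2$ and $w\in V_3$. For some partition, at least $\frac2{27}|G|$ triples are kept. They have distinct pairs between $V_1$ and $V_2$. Call a kept triple $uvw$ \emph{heavy} if $uw$ or $vw$ lies in at least three kept triples.

Suppose that at least $kn$ triples are heavy. By Lemma \ref{lem:dense}, their pairs $uv$ form cycles of $k$ consecutive even lengths. Each such cycle $Q$, of length $\ell$, extends to a Berge cycle of length $\ell$. Take an edge $uv$ of $Q$, with triple $uvw$, where $uw$, say, lies in at least three kept triples. One of these is a triple $uv'w$ with $uv'$ not on $Q$. Replacing $u,\psi(uv),v$ by $u,\psi(uv'),w,\psi(uv),v$ gives a Berge cycle of length $\ell+1$. Thus $\CH$ has a $k$-run, a contradiction.

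A kept triple that is not heavy shares a pair with at most two others. So at least a third of these triples form a linear $3$-graph. It has no $k$-run, and hence has fewer than $7(k+1)n$ edges by Theorem \ref{thm:JM}. Therefore $\frac2{27}|G|<kn+21(k+1)n$, and the lemma follows.
\end{proof}

\section{Frames}

\begin{dfn}
A \emph{frame} in a hypergraph $\CH$ is a triple $(W,K,\CR)$, where $W\subseteq K\subseteq V(\CH)$, $|W|\ge10$, and $\CR$ is a set of edges, each with at least two vertices in $K$, such that the following hold.
\begin{itemize}
\item[(F1)] Some pair of vertices of $W$ lies in two edges of $\CR$.
\item[(F2)] Let $x,y\in K$ be distinct, and let $\CF$ be a set of at most two edges. For every $\ell$ with
\[
2+|\{x,y\}\setminus W|\le\ell\le|K|-1,
\]
there is a Berge path of length $\ell$ from $x$ to $y$ with spine in $K$ and edges in $\CR\setminus\CF$.
\end{itemize}
\end{dfn}

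The first two lemmas show how to start a frame and how to enlarge it.

\begin{lemma}\label{lem:wheel}
Let $W$ be the vertex set of a $3$-extendable wheel of order $f\ge10$, and let $\CR$ be the set of its private edges. Then $(W,W,\CR)$ is a frame.
\end{lemma}

\begin{proof}
Property (F1) is clear. Each pair of the wheel has a private edge outside $\CF$, so it suffices to find paths of lengths $2,\dots,f-1$ between any two vertices $x,y$ of the wheel. This is immediate if one of them is the hub. Otherwise, split the cycle into two vertex-disjoint arcs, starting clockwise at $x$ and at $y$. Join an initial segment of one arc to an initial segment of the other through the hub. The two segments can have any total length from $0$ to $f-3$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $(W,K,\CR)$ be a frame and let $z\notin K$. Let $S\subseteq K$ satisfy $|S|>(|K|+1)/2$ and $|S\cap W|\ge2$. Let $\CS$ be a set of edges outside $\CR$, each containing $z$ and meeting $K$. Suppose that for all distinct $u,v\in S$ and every set $\CF$ of at most two edges, there are distinct $e,e'\in\CS\setminus\CF$ with $u\in e$ and $v\in e'$. Then $(W,K\cup\{z\},\CR\cup\CS)$ is a frame.
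\end{lemma}

\begin{proof}
We check (F2). For $x,y\in K$, only the length $|K|$ is new. Take a Berge path from $x$ to $y$ of length $|K|-1$ given by (F2). Its spine covers $K$, so it has two consecutive vertices $u,v\in S$. Replace the edge between them by $e,z,e'$.

For $x\in K$ and $y=z$, choose $u\in(S\cap W)\setminus\{x\}$ and an edge $e\in\CS\setminus\CF$ containing $u$. Appending $e,z$ to the paths from $x$ to $u$ gives every length from $3+|\{x\}\setminus W|$ to $|K|$.
\end{proof}

The next lemma restricts what can lie outside a frame. Part (c) uses the idea, familiar from \cite{Fan,LM,GHLM}, of concatenating two families of paths.

\begin{lemma}\label{lem:outside}
Let $\CH$ be a $2$-connected hypergraph on $n>k$ vertices with no $k$-run. Let $(W,K,\CR)$ be a frame, and put $m=|K|$ and $t=k-m+5$.
\begin{itemize}
\item[(a)] We have $m\le k$.
\item[(b)] If $m=k$, then $n\ge k+2$, and no vertex $z\notin K$ lies in distinct edges $e,e'$ that contain distinct vertices $x\in e\cap K$ and $y\in e'\cap K$.
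\item[(c)] Let $J$ be either a subgraph of $I(\CH)-(K\cup\CR)$, or a graph on vertices outside $K$ that is extendable using edges outside $\CR$. If $v(J)\ge1$, then $|J|\le t(v(J)-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (F1), there is a Berge cycle of length two, and there is an edge $e$ containing two vertices $x,y\in W$. Applying (F2) with $\CF=\{e\}$ and closing the paths with $e$ gives the lengths $3,\dots,m$. This proves (a).

Suppose that $m=k$, so that the lengths $2,\dots,k$ occur. Given $z,e,e',x,y$ as in (b), property (F2) with $\CF=\{e,e'\}$ gives a cycle of length $k+1$, and hence a $k$-run. If $n=k+1$, let $z$ be the vertex outside $K$. By $2$-connectivity, $I(\CH)$ has two paths from $z$ to $K$ that share only $z$. These provide such $e,e',x,y$. This proves (b).

Suppose that (c) fails. By Lemma \ref{lem:dense}, we may assume that $J$ is $2$-connected with minimum degree at least $t+1$. In the first case let $J^*=J$. In the second, let $J^*$ be obtained by subdividing each pair of $J$ with its private edge. In both cases $J^*$ is a subgraph of $I(\CH)-(K\cup\CR)$.

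By Menger's theorem, $I(\CH)$ has two disjoint paths from $V(J^*)$ to $K\cup\CR$, meeting these sets only at their ends. Let $a,b$ be the ends in $J^*$, and let $\CF$ be the set of ends in $\CR$. Each edge of $\CR$ has two vertices in $K$. So we can prolong the paths that end in $\CF$ by one step, in such a way that the two paths end at distinct vertices $x,y\in K$.

We claim that $J^*$ has $t$ paths from $a$ to $b$ whose lengths form a progression with difference two or four. In the first case this follows from Theorem \ref{thm:GHLM}, as $J$ is bipartite. In the second, apply that theorem to the graph obtained from $J$ by subdividing only the pairs whose private edges are $a$ or $b$. A path of length $p$ from $a$ to $b$ in this graph corresponds to a path of length $2p-q$ in $J^*$, where $q$ is the number of subdivided pairs. This proves the claim.

Now combine these $t$ paths with the two connecting paths, and with the Berge paths from $x$ to $y$ of lengths $4,\dots,m-1$ that avoid $\CF$. Since $m-4\ge2$, we get Berge cycles of at least $(m-4)+(t-1)=k$ consecutive lengths, a contradiction.
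\end{proof}

\section{The case $k\ge r+3$}

The following proposition is the heart of the paper. Note that the constant $c$ is slightly smaller than the coefficient in Theorem \ref{thm:main}. This will give both the uniqueness of the extremal hypergraphs and Theorem \ref{thm:mindeg}.

\begin{proposition}\label{prop:large}
Let $k\ge k_0$ and $3\le r\le k-3$. A $2$-connected hypergraph $\CH$ on $n>k$ vertices with no $k$-run has at most $c(n-1)$ edges of size $r$.
\end{proposition}

\begin{proof}
Note that $c\ge(k-1)(k-2)/6$. Apply Lemma \ref{lem:redblue} to the edges of size $r$, and let $G=B\cup R$. It suffices to prove that
\begin{equation}\label{eq:goal}
N_r(B)+3|R|\le c(n-1).
\end{equation}
By Lemma \ref{lem:sparse},
\begin{equation}\label{eq:G}
|G|<500kn=o(1)\cdot cn.
\end{equation}

Let $f\ge10$ be the least integer such that $B$ has no wheel of order greater than $f$. By Lemmas \ref{lem:wheel} and \ref{lem:outside}(a), we have $f\le k$. No neighbourhood in $B$ contains a cycle of length at least $f$. We count cliques by applying Theorem \ref{thm:Luo} to each neighbourhood (compare \cite{NP}). Since $r\ge3$, we have $\binom{f-1}{r-1}\le\frac{(f-1)(f-2)}{(k-1)(k-2)}\binom{k-1}{r-1}$, and so
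\begin{equation}\label{eq:cliques}
N_r(B)\le\frac{2|B|}{r(f-2)}\binom{f-1}{r-1}\le\frac{2(f-1)}{(k-1)(k-2)}\,c\,|B|.
\end{equation}
If $f=10$, then \eqref{eq:G} and \eqref{eq:cliques} give $N_r(B)+3|R|=o(1)\cdot cn$, and we are done. So assume that $B$ has a wheel of order $f$, with vertex set $W$.

Start with $K=W$. As long as some vertex outside $K$ has more than $(|K|+1)/2$ $B$-neighbours in $K$, at least two of them in $W$, add it to $K$. At each stage let $\CR$ be the set of private edges of the pairs in $B[K]$. By Lemmas \ref{lem:wheel} and \ref{lem:extend}, $(W,K,\CR)$ is always a frame. For the final set $K$, put $m=|K|$ and $t=k-m+5$. Then $f\le m\le k$, and every vertex outside $K$ has at most
\[
s=\max\Big\{\frac{m+1}2,\ m-f+1\Big\}
\]
$B$-neighbours in $K$. Moreover, Lemma \ref{lem:outside}(c) applies to every subgraph of $G-K$.

\medskip
{\bf Case 1.} $f\le0.97k$.
\medskip

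We have $s+t\le k-f/2+6$ and $(m-1)/2\le k-f/2$. Hence
\[
|B|\le\binom m2+(s+t)(n-m)\le\Big(k-\frac f2+6\Big)n.
\]
By \eqref{eq:cliques} and the identity $f(2k-f)=k^2-(k-f)^2$,
\[
N_r(B)\le\frac{f(2k-f+12)}{(k-1)(k-2)}\,cn\le(1-0.03^2+o(1))\,cn.
\]
Together with \eqref{eq:G} and $n>k$, this gives \eqref{eq:goal}.

\medskip
{\bf Case 2.} $f>0.97k$.
\medskip

We first bound the contribution of $K$. Write $|B[K]|=\beta\binom m2$. A random $r$-subset of $K$ is a clique of $B$ with probability at most $\beta$, because a random pair in it is a uniformly random pair of $K$. Also $|R[K]|\le(1-\beta)\binom m2$. Therefore
\begin{equation}\label{eq:inside}
N_r(B[K])+3|R[K]|\le\max\Big\{\binom mr,\ 3\binom m2\Big\}.
\end{equation}

By Lemma \ref{lem:outside}(c), each subgraph of $G-K$ has a vertex of degree less than $2t$. So we can order the vertices, with $K$ first, in such a way that each vertex outside $K$ has fewer than $2t$ earlier $G$-neighbours outside $K$. If such a vertex has $p$ earlier $B$-neighbours and $q$ earlier $R$-neighbours in total, define its \emph{cost} to be $\binom p{r-1}+3q$. The left side of \eqref{eq:goal} is at most the right side of \eqref{eq:inside} plus the sum of the costs.

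Suppose that $m\le k-1$. Since $\binom mr/(m-1)$ is non-decreasing in $m$,
\[
\binom mr\le\frac{m-1}{k-2}\binom{k-1}r=\frac{k-r}{k-2}\,c(m-1)\le c(m-1).
\]
Also $3\binom m2\le c(m-1)$. For a vertex outside $K$ we have
\[
p\le s+2t\le\frac{k+1}2+0.06k+10\le0.57(k-1)
\qquad\text{and}\qquad q\le m+2t\le2k.
\]
As $r\cdot0.57^{r-1}<0.975$ for all $r\ge3$, its cost is at most
\[
0.57^{r-1}\binom{k-1}{r-1}+6k\le0.975c+6k\le c.
\]
The total is at most $c(m-1)+c(n-m)=c(n-1)$.

Finally, suppose that $m=k$, so that $t=5$. The right side of \eqref{eq:inside} is then $\binom kr=ck$. By Lemma \ref{lem:outside}(b), we have $n\ge k+2$, and each vertex outside $K$ has at most one $G$-neighbour in $K$. So it has $p+q\le10$, and its cost is at most $2^{10}+30\le c/2$. The total is at most $ck+c(n-k)/2\le c(n-1)$.
\end{proof}

\section{The case $k\le r+2$}

Here $c=O(k)$, so Lemma \ref{lem:sparse} is too weak. We use instead the fact that the edges are large. The first step combines the breadth-first search argument of Verstra\"ete \cite{V00} with the rotations of P\'osa \cite{Posa} to find a large wheel.

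\begin{lemma}\label{lem:bigwheel}
There is an absolute constant $\gamma>0$ such that the following holds for $k\ge k_0$ and $r\ge k-2$. If an $n$-vertex $r$-graph $\CH$ has at least $n$ edges and no $k$-run, then $\partial\CH$ contains a $3$-extendable wheel of order at least $\gamma k$.
\end{lemma}

\begin{proof}
The graph $I(\CH)$ has $r|\CH|$ edges and at most $2|\CH|$ nodes. So some component has average degree at least $k-2$. Let $T$ be a breadth-first search tree of this component, with levels $L_0,L_1,\dots$. For some $i$, there are at least $\frac{k-2}4|L_i\cup L_{i+1}|$ edges between $L_i$ and $L_{i+1}$. These edges contain a graph $D$ of minimum degree at least $k/5$.

\medskip
{\bf Claim 1.} Every cycle in $D$ that has a chord has length at most $2k$.
\medskip

{\it Proof.} Let $\Theta$ be a longer cycle together with a chord. Let $u$ be the closest common ancestor in $T$ of the nodes of $V(\Theta)\cap L_i$. The nodes of this set that descend from a suitable child of $u$ form a nonempty proper subset $A$ of it. By Lemma \ref{lem:AB}, $\Theta$ has paths from $A$ to $V(\Theta)\setminus A$ of lengths $2,4,\dots,2k$. By parity, they all end in $L_i\setminus A$. Each is closed into a cycle by a path of $T$ through $u$, and these tree paths have equal length. This gives a $k$-run, a contradiction. \qed

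\medskip
{\bf Claim 2.} There are a set $X$ of at most $k$ vertices and a set $\CY$ of at most $k$ edges of $\CH$ with $\sum_{e\in\CY}|e\cap X|\ge k^2/25$.
\medskip

{\it Proof.} Let $v_0\dots v_p$ be a longest path in $D$, and let $S=\{v_{j+1}:v_jv_p\in D\}$. Then $v_p\in S$, $|S|\ge k/5$, and $S$ lies in one side of $D$. For $y=v_{j+1}\in S$, the path $P_y=v_0\dots v_jv_pv_{p-1}\dots v_{j+1}$ is also a longest path. Hence it contains all $D$-neighbours of $y$.

Let $h$ be the least index such that $v_h$ has a $D$-neighbour $y=v_{j+1}\in S$, and put $Z=\{v_h,\dots,v_p\}$. Since $v_p\in S$, the set $Z$ contains $S$ and all its $D$-neighbours, and $h\le j$. The part of $P_y$ from $v_h$ to $y$, with the edge $yv_h$, is a cycle on $Z$. It has a chord at $y$, so $|Z|\le2k$ by Claim 1. This cycle alternates between vertices and edges of $\CH$. Let $X$ and $\CY$ be its two sides. The nodes of $S$ alone account for $(k/5)^2$ incidences between them. \qed

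\medskip

Put $\eta=10^{-5}$, and call a pair in $X$ \emph{light} if it lies in fewer than $\eta k$ edges of $\CY$. Let $\lambda(e)$ be the number of light pairs in $e\cap X$. Then $\sum_{e\in\CY}\lambda(e)\le\eta k^3/2$. By convexity, $\sum_{e\in\CY}\binom{|e\cap X|}2\ge k^3/1300$. So some $e\in\CY$ satisfies
\[
\binom{|e\cap X|}2-10\lambda(e)\ge\frac{k^2}{2000}.
\]
Thus $|e\cap X|\ge k/32$, and at most a tenth of the pairs in $e\cap X$ are light.

Let $q=\lfloor\eta k/6\rfloor$. By averaging, some $q$-subset of $e\cap X$ also has at most a tenth of its pairs light. The other pairs of this subset form a graph with at least $0.7\binom q3$ triangles. In this graph some neighbourhood spans at least $0.7\binom{q-1}2$ edges. By Theorem \ref{thm:Luo} with $s=2$, it contains a cycle of length at least $q/2$. We obtain a wheel of order between $q/2$ and $q$. It has fewer than $2q$ pairs, and each lies in at least $6q$ edges of $\CH$. So three private edges for each pair can be chosen greedily, and $\gamma=\eta/13$ works.
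\end{proof}

\begin{proposition}\label{prop:small}
Let $k\ge k_0$ and $r\ge k-2$, and put $C_0=40/\gamma+10$. Let $\CH$ be a $2$-connected hypergraph on $n>k$ vertices with no $k$-run, and let $\CH_r$ be the set of its edges of size $r$. If $r\ge k-1$, then $|\CH_r|\le C_0n$. If $r=k-2$, then $|\CH_r|\le c(n-1)$.
\end{proposition}

\begin{proof}
When $r=k-2$ we have $c=(k-1)/2$, so $C_0n\le c(n-1)$. In either case we may therefore assume that $|\CH_r|>C_0n$. By Lemmas \ref{lem:bigwheel} and \ref{lem:wheel}, there is a frame $(W,W,\CR_0)$ with $|W|\ge\gamma k\ge140$ and $|\CR_0|\le6|W|$.

Consider any frame $(W,K,\CR)$, and put $m=|K|$ and $t=k-m+5$. Let $\CA(K,\CR)$ be the set of edges in $\CH_r\setminus\CR$ with at most $0.9m$ vertices in $K$. The number of vertices that such an edge has outside $K$ is at least
\[
k-2-0.9m=t+0.1m-7\ge t+m/20.
\]
Apply Lemma \ref{lem:outside}(c) to the incidences between $\CA=\CA(K,\CR)$ and $V(\CH)\setminus K$. This gives $(t+m/20)|\CA|\le t(|\CA|+n-m)$, so
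\begin{equation}\label{eq:A}
|\CA(K,\CR)|\le\frac{20t(n-m)}m\le\frac{20n}\gamma.
\end{equation}

Now fix a frame $(W,K,\CR)$ with $\CR_0\subseteq\CR$ and $|\CR|\le6|K|$, with $m=|K|$ as large as possible. Call an edge of $\CH_r$ \emph{full} if it is not in $\CR\cup\CA(W,\CR_0)\cup\CA(K,\CR)$. A full edge contains more than nine tenths of $W$ and more than nine tenths of $K$.

Suppose that a vertex $z\notin K$ lies in four full edges. Their common vertices in $K$ form a set $S$ with $|S|>0.6m\ge(m+1)/2$ and $|S\cap W|\ge2$. Then Lemma \ref{lem:extend}, with $\CS$ consisting of these four edges, contradicts the choice of $K$. So each vertex outside $K$ lies in at most three full edges. By \eqref{eq:A},
\[
|\CH_r|\le6m+\frac{40n}\gamma+3n+\binom mr.
\]
If $m\le r+1$, then $\binom mr\le m\le n$, and so $|\CH_r|\le C_0n$, contrary to our assumption. Hence $m=k=r+2$.

By Lemma \ref{lem:outside}(b), we have $n\ge k+2$, and each vertex outside $K$ lies in at most one edge with two or more vertices in $K$. The edges of $\CH_r$ with at most one vertex in $K$ belong to $\CA(K,\CR)$. As $t=5$, by \eqref{eq:A} there are at most $100(n-k)/k\le n-k$ of them. Therefore
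\[
|\CH_r|\le\binom kr+2(n-k)=ck+2(n-k)\le c(n-1).\qedhere
\]
\end{proof}

\section{The proofs of Theorems \ref{thm:main}, \ref{thm:mindeg} and \ref{thm:small}}

We use the following observation. If an $r$-graph $\CH$ on at least three vertices is not $2$-connected, then one of the following holds.
\begin{itemize}
\item[(i)] After at most one edge is deleted, $\CH$ is a vertex-disjoint union of two $r$-graphs with fewer vertices.
\item[(ii)] $\CH$ is a union of two $r$-graphs with fewer vertices that share exactly one vertex.
\end{itemize}
Indeed, (i) holds if $I(\CH)$ is disconnected or has a cut node that is an edge of $\CH$, and (ii) holds if it has a cut node that is a vertex of $\CH$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}.}
Put $c_1=\binom kr/(k-1)$, so that $c_1>c>1$. A $K_k^r$-tree on $n$ vertices has $c_1(n-1)$ edges. Its Berge cycles have lengths between $2$ and $k$, so it has no $k$-run. It remains to show that if $\CH$ has no $k$-run and $|\CH|\ge c_1(n-1)$, then $\CH$ is a $K_k^r$-tree. We use induction on $n$, the case $n=1$ being trivial.

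For $2\le n<k$ we have $\binom nr<c_1(n-1)$, and for $n=k$ we must have $\CH=K_k^r$. So let $n>k$. By Propositions \ref{prop:large} and \ref{prop:small}, $\CH$ is not $2$-connected. In case (i), induction gives $|\CH|\le1+c_1(n-2)<c_1(n-1)$, a contradiction. In case (ii), both parts must attain the bound. So they are $K_k^r$-trees, and hence so is $\CH$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:mindeg}.}
Suppose that $\CH$ has no $k$-run and has minimum degree greater than $\binom{k-1}{r-1}=rc$. As $I(\CH)$ has minimum degree at least three, it has a $2$-connected end-block. This block is the incidence graph of a hypergraph $\CH'$ with no $k$-run, say on $n$ vertices. At most one node of the block has neighbours outside it.

If no edge is such a node, then $\CH'$ is an $r$-graph in which at least $n-1$ vertices have degree greater than $\binom{k-1}{r-1}$. So $n>k$ and $|\CH'|>c(n-1)$.

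Otherwise, exactly one edge $e$ of $\CH'$ has size less than $r$. Every vertex of $\CH'$ lies in at least $\binom{k-1}{r-1}$ edges of size $r$, so there are at least $cn$ such edges. Some vertex lies outside $e$, and it is in more than $\binom{k-1}{r-1}$ edges of size $r$. So again $n>k$.

Both cases contradict Proposition \ref{prop:large} or Proposition \ref{prop:small}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:small}.}
Let $\CH$ have no $k$-run. Lemma \ref{lem:dense}, applied to $I(\CH)$, gives $r|\CH|\le k(n+|\CH|-1)$. If $r\ge2k$, this yields $|\CH|\le2k(n-1)/r$. So assume that $r<2k$. It now suffices to show that $|\CH|\le C'(n-1)$ for an absolute constant $C'$.

If $k<k_0$, then $r<2k_0$, and we apply Theorem \ref{thm:main} with $2k_0+2$ in place of $k$. If $k\ge k_0$, we prove that $|\CH|\le2C_0(n-1)$ by induction on $n$. For $n\le k\le r+1$ we have $|\CH|\le\binom nr\le2(n-1)$. For $n>k$, the bound follows from Proposition \ref{prop:small} if $\CH$ is $2$-connected, and from the induction hypothesis in cases (i) and (ii). \qed

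\section{Future work}

\subsection{Small values of $k$}

Our proof needs $k_0$ to be very large, and so it falls short of the following statement, which we expect to be true.

\begin{conjecture}
The bound in Theorem \ref{thm:main} and the statement of Theorem \ref{thm:mindeg} hold for all $r\ge3$ and $k\ge r+1$.
\end{conjecture}

What remains is the case $k=r+1$ and finitely many further pairs $(r,k)$. For the smallest of these, such as $(r,k)=(3,5)$, the bound is only a few edges per vertex, and Lemma \ref{lem:sparse} gives nothing.

\subsection{Large uniformity and short cycles}

For $k\le r+1$ we have found $d_r(k)$ only up to a constant factor. The proof of Theorem \ref{thm:small} shows that $k\le d_r(k)\le kr/(r-k)$ for $k<r$, which is asymptotically sharp when $k/r\to0$. It would be interesting to know whether, for large $k$, the thresholds for long Berge cycles in \cite{EGMSTZ,GLSZ,KL} also force $k$ consecutive lengths.

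Finally, Jiang and Ma \cite{JM} also bound the length of the shortest cycle that they find. Our argument gives no such bound, because the paths in Lemma \ref{lem:outside}(c) may be long.

\end{document}
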